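# The Lacunae in the Multiplicity Diagrams of Compact Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Duistermaat–Heckman function of a coadjoint orbit is polynomial on each chamber of the moment polytope. A chamber is a lacuna if this polynomial has less than the expected degree. We give a necessary and sufficient condition for a chamber to be a lacuna, for every generic orbit of a compact simple group. For arbitrary orbits, we read off from the Dynkin diagram all directions in which the polynomial is constant. It follows that the only chambers on which it is constant are those found by Guillemin, Lerman and Sternberg for $SU(n)$. We also obtain the case of equality in the log-concavity of the Duistermaat–Heckman function on a chamber.

## 1. Introduction

Let $G$ be a compact, simply connected, simple Lie group with maximal torus $T$ of rank $r$ and Weyl group $W$. Let $\mathcal O_\lambda$ be the coadjoint orbit through a nonzero dominant $\lambda\in\mathfrak t^*$. The moment map $\phi:\mathcal O_\lambda\to\mathfrak t^*$ of the $T$ action has as its image the convex hull of $W\lambda$. A *chamber* is a connected component of the set of regular values in this polytope. For $\mu$ in a chamber, the weight variety
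$$M_\mu=\phi^{-1}(\mu)/T$$
is a compact connected Kähler orbifold of complex dimension $d=\dim_{\mathbb C}\mathcal O_\lambda-r$.

The *Duistermaat–Heckman function* $f$ is the density of the pushforward of Liouville measure under $\phi$. Up to a positive constant, $f(\mu)$ is the volume of $M_\mu$. On each chamber $f$ is a polynomial of degree at most $d$ [DH]. It describes the asymptotic behavior of the weight multiplicities in irreducible representations of $G$ [He].

The degree is sometimes less than $d$, and the chamber is then called a *lacuna*. The familiar example is the central triangle in the diagram of an $SU(3)$ representation, where the multiplicities stop growing. Guillemin, Lerman and Sternberg [GLS] studied this phenomenon and explained families of lacunae by symplectic fibrations. In particular, they found chambers for $SU(n)$ whose weight variety is a coadjoint orbit of $SU(n-1)$ and on which $f$ is constant. Billey, Guillemin and Rassart [BGR] made a detailed study of the polynomials for $SU(3)$ and $SU(4)$. To our knowledge it has not been determined in general which chambers are lacunae, or whether there are other chambers on which $f$ is constant. We answer the first question for generic orbits and the second for all orbits.

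We fix a $W$-invariant inner product $(\ ,\ )$ on $\mathfrak t^*$. Let $\Phi^+$ be the positive roots, $\Delta=\{\alpha_1,\dots,\alpha_r\}$ the simple roots, $s_i$ the simple reflections, and $\varpi_i$ the fundamental weights. Write
$$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle,\qquad \mu_i=\langle\mu,\alpha_i^\vee\rangle,\qquad \lambda-\mu=\sum_i c_i\alpha_i .$$
The orbit is *generic* if all $\lambda_i>0$. We say that $\mu$ is *in general position* if $(\mu,\tau\varpi_i)\ne(w\lambda,\varpi_i)$ for all $\tau,w\in W$ and all $i$. Since $f$ is $W$-invariant, it suffices to consider chambers that contain a dominant point in general position.

Let $\epsilon$ be the sign character of $W$, let $Q$ be the cone spanned by $\Delta$, and put
$$\chi(\mu)=\sum_{w\in W,\ w\lambda-\mu\in Q}\epsilon(w).$$

**Theorem 1.1.** *Let $\mathcal O_\lambda$ be generic, and let $\mu$ be a point in general position of a chamber $\mathcal C$. Then $\mathcal C$ is a lacuna if and only if $\chi(\tau\mu)=0$ for all $\tau\in W$.*

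For the next theorem we need some terminology for the Dynkin diagram.

**Definition 1.1.** A *string* is a sequence $i_1,\dots,i_p$ of distinct nodes, $p\ge1$, in which consecutive nodes are joined by a single bond. Given a dominant $\mu$, the string is *admissible* if
$$c_{i_1}+\mu_{i_1}+\mu_{i_2}+\dots+\mu_{i_p}<\lambda_{i_1}.$$
A node is *covered* if it lies on an admissible string. We write $C$ for the set of covered nodes.

An initial segment of an admissible string is again admissible. Call $\xi\in\mathfrak t^*$ a *flat direction* of a chamber if $\partial_\xi f$ vanishes identically there.

**Theorem 1.2.** *Let $\lambda\neq0$ be any dominant element, and let $\mu$ be a dominant point in general position of a chamber $\mathcal C$.*

1. *The space $Z$ of flat directions of $\mathcal C$ is spanned by the roots $\alpha_j$ with $j\in C$.*
2. *Each connected component of the subdiagram $C$ is a single admissible string.*
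3. *At every point of $\mathcal C$, the Hessian of $\log f$ is negative semidefinite with null space exactly $Z$.*

The semidefiniteness in (3) is due to Graham [Gr] and Okounkov [Ok]. What is new is the determination of the null space.

For $G=SU(n)$ we regard $\mathcal O_\lambda$ as the traceless Hermitian matrices with eigenvalues $l_1\ge\dots\ge l_n$, and $\mu=(m_1,\dots,m_n)$ as the diagonal.

**Theorem 1.3.** *The function $f$ is constant on a chamber $\mathcal C$ if and only if $G=SU(n)$ and $\mathcal C$ is one of the simplices*
$$\{\mu:\ m_a>l_2\text{ for all }a\},\qquad \{\mu:\ m_a<l_{n-1}\text{ for all }a\}.$$
*In particular, outside type $A$ the function $f$ is not constant on any open subset of the moment polytope.*

The proof also gives the second Betti number of every weight variety.

**Corollary 1.1.** *In the setting of Theorem 1.2,*
$$b_2(M_\mu)=r-|C|+\#\{i:\ 0<\lambda_i<c_i\}.$$

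Theorem 1.1 comes from Heckman's formula and an identity of partial fractions. Theorems 1.2 and 1.3 rest on the following description of the cohomology of a reduced space. All cohomology has real coefficients.

**Theorem 1.4** (Kirwan [Ki], Tolman–Weitsman [TW]). *Let $\mu$ be a regular value of $\phi$. The Kirwan map $\kappa:H_T^*(\mathcal O_\lambda)\to H^*(M_\mu)$ is surjective. Its kernel is $\sum_{\xi\ne0}K_\xi$, where $K_\xi$ is the ideal of classes that vanish at every fixed point $p$ with $(\phi(p)-\mu,\xi)\ge0$.*

Goldin [Go] showed for $SU(n)$ that this kernel is generated by Weyl translates of Schubert classes, and that $\xi$ need only run over translates of fundamental weights. Goldin and Mare [GM] extended this to generic orbits in all types. We use their argument in degree two, and we prove the case we need so as to include degenerate orbits. Related information on Picard groups and unstable loci can be found in [St] and [ST].

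Our contribution is to identify the flat directions with $\mathfrak t^*\cap\ker\kappa$ and to compute this intersection from the Dynkin diagram. We do not give a formula for the exact degree of $f$ on every lacuna.

## 2. Derivatives of the Duistermaat–Heckman Function

We use two descriptions of $f$. The first controls the derivatives of order $d$, and the second those of orders one and two.

### 2.1. Heckman's Formula

In this subsection the orbit is generic, so $d=|\Phi^+|-r$. For $Y\subset\Phi^+$, let $P_Y$ be the pushforward of Lebesgue measure on $\mathbb R_{\ge0}^Y$ under $(t_\alpha)\mapsto\sum t_\alpha\alpha$, viewed as a distribution on $\mathfrak t^*$. Heckman's formula [He], [GLS] states that, up to a positive constant,
$$f(\mu)=\sum_{w\in W}\epsilon(w)P_{\Phi^+}(w\lambda-\mu).\tag{1}$$

An element $p$ of the symmetric algebra $S(\mathfrak t^*)$ acts on distributions on $\mathfrak t^*$ as a constant coefficient operator $p(\partial)$. Put $p_Y=\prod_{\alpha\in Y}\alpha$. Since $\partial_\alpha P_Y=P_{Y\setminus\{\alpha\}}$ for $\alpha\in Y$, formula (1) gives
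$$p_Y(\partial)f(\mu)=(-1)^{|Y|}\sum_{w\in W}\epsilon(w)P_{\Phi^+\setminus Y}(w\lambda-\mu).\tag{2}$$

Let $J$ be the ideal generated by those $p_Y$ for which $\Phi^+\setminus Y$ does not span $\mathfrak t^*$. For such $Y$, the right side of (2) is supported on finitely many hyperplanes. Hence $J$ annihilates the polynomial of every chamber. These are the Dahmen–Micchelli equations; see [DP].

Let $p_0=p_{\Phi^+\setminus\Delta}$, which has degree $d$.

**Lemma 2.1.** *Modulo $J$, the space $S^d(\mathfrak t^*)$ is spanned by the polynomials $\tau p_0$, $\tau\in W$.*

*Proof.* We first apply the usual straightening [DP]. Monomials in the positive roots span $S^d(\mathfrak t^*)$. Consider such a monomial, and let $Y$ be the set of roots that occur in it. If $\Phi^+\setminus Y$ does not span, the monomial lies in $J$. If it spans and some root is repeated, write one copy of that root as a linear combination of roots outside $Y$. The resulting monomials involve more distinct roots.

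By induction, $S^d(\mathfrak t^*)$ is spanned modulo $J$ by the products $p_{\Phi^+\setminus B}$, where $B\subset\Phi^+$ is a basis of $\mathfrak t^*$.

Next we use two standard facts about indicator functions of polyhedral cones [Ba].

- Passing to the dual cone extends to a linear map on the span of the indicator functions.
- The integral $\int_\Gamma e^{-\langle y,x\rangle}dy$, for pointed cones $\Gamma\subset\mathfrak t^*$, extends to a linear map from this span to rational functions of $x\in\mathfrak t$. The extension vanishes on cones that contain a line.

The cone $\{x\in\mathfrak t:\beta(x)\ge0\text{ for all }\beta\in B\}$ is a union of closed Weyl chambers, indexed by a subset $W_B\subset W$. Its indicator function is the sum of theirs, up to a combination of indicator functions of lower-dimensional cones. The duals of the lower-dimensional cones contain lines. Applying the two linear maps in turn, we obtain
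$$\frac{|\det B|}{\prod_{\beta\in B}\beta}=\sum_{\tau\in W_B}\frac{|\det\Delta|}{\prod_i\tau\alpha_i}.$$
Multiply by $p_{\Phi^+}$ and use $\tau p_{\Phi^+}=\epsilon(\tau)p_{\Phi^+}$. The result is
$$|\det B|\;p_{\Phi^+\setminus B}=|\det\Delta|\sum_{\tau\in W_B}\epsilon(\tau)\,\tau p_0 .\qquad\square$$

### 2.2. The Hodge Index Theorem

Now let $\lambda\neq0$ be arbitrary. We regard $\mathfrak t^*=H_T^2(pt)$ as a subspace of $H^2_T(\mathcal O_\lambda)$.

As $\mu$ varies in a chamber, the spaces $M_\mu$ and the maps $\kappa$ are identified with one another. With the appropriate sign convention, the Duistermaat–Heckman theorem [DH] says that the reduced symplectic class $\omega_\mu$ satisfies
$$\omega_{\mu+\xi}=\omega_\mu-\kappa(\xi),\qquad f(\mu)=\text{const}\cdot\int_{M_\mu}\omega_\mu^d .\tag{3}$$

**Lemma 2.2.** *Let $\mu\in\mathcal C$ and $\xi\in\mathfrak t^*$. Then $\partial_\xi^2\log f(\mu)\le0$, and the following are equivalent:*

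1. *$\kappa(\xi)=0$;*
2. *$\xi$ is a flat direction of $\mathcal C$;*
3. *$\partial_\xi^2\log f(\mu)=0$.*

*Proof.* The implication from (1) to (2) follows from equation (3), and that from (2) to (3) is clear. If $d=0$ then $H^2(M_\mu)=0$ and there is nothing more to prove. So assume $d\ge1$.

The class $u=\kappa(\xi)$ is a real combination of Chern classes of holomorphic orbifold line bundles, so it has type $(1,1)$. Write $u=t\omega_\mu+u_0$ with $\int u_0\,\omega_\mu^{d-1}=0$.

If $d=1$ then $u_0=0$, and we set $q=0$. If $d\ge2$, set
$$q=\int u_0^2\,\omega_\mu^{d-2}\Big/\int\omega_\mu^d .$$
The Hodge–Riemann relations hold on compact Kähler orbifolds [Bai]. They give $q\le0$, with equality only if $u_0=0$.

As in [Gr], differentiating equation (3) gives
$$\partial_\xi^2\log f(\mu)=d(d-1)(t^2+q)-d^2t^2=-d\,t^2+d(d-1)q .$$
This is nonpositive, and it vanishes only if $t=0$ and $u_0=0$. $\square$

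## 3. The Kernel of the Kirwan Map in Degree Two

### 3.1. The Orbit of a Fundamental Weight

Let $\nu\in W\varpi_i$. A weight that is not dominant can be raised by a simple reflection. So there is a *descending chain* from $\varpi_i$ to $\nu$: a sequence of simple reflections, each of which subtracts a positive multiple of a simple root.

If $\nu\neq\varpi_i$, the first step of the chain must be $s_i$. Since $\lambda$ is dominant, it follows that
$$(\nu,\lambda)\le(s_i\varpi_i,\lambda)=(\varpi_i,s_i\lambda)\qquad\text{for all }\nu\in W\varpi_i\setminus\{\varpi_i\}.\tag{4}$$

The Dynkin diagram is a tree. For nodes $i$ and $j$, let $i=i_1,\dots,i_p=j$ be the path between them, and put
$$\nu_{ij}=s_{i_p}\cdots s_{i_1}\varpi_i=\varpi_i-\sum_{q=1}^p k_q\alpha_{i_q}.$$
Here $k_1=1$ and $k_{q+1}=k_q\,|\langle\alpha_{i_q},\alpha_{i_{q+1}}^\vee\rangle|$.

**Lemma 3.1.** *If $\nu\in W\varpi_i$ and $\alpha_j$ occurs in $\varpi_i-\nu$, then $\nu_{ij}-\nu\in Q$.*

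*Proof.* Follow a descending chain to $\nu$, writing each weight in it as $\varpi_i-\sum n_l\alpha_l$. The coefficients $n_l$ never decrease. We claim that after each step:

- the support $\{l:n_l>0\}$ is connected and contains $i$;
- for each $l$ in the support, $n_l$ is at least the coefficient of $\alpha_l$ in $\varpi_i-\nu_{il}$.

This holds after the first step. Suppose a new node $l$ enters the support at a later step. The multiple of $\alpha_l$ that is subtracted is
$$\sum_{l'}n_{l'}|\langle\alpha_{l'},\alpha_l^\vee\rangle|,$$
where $l'$ runs over the old support. This is positive, so $l$ is adjacent to the old support. The diagram is a tree, so $l$ has exactly one neighbor there, namely its predecessor on the path from $i$. The claim now follows from the recursion for the $k_q$.

The support for $\nu$ contains $j$, and therefore contains the whole path from $i$ to $j$. The lemma follows. $\square$

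### 3.2. Generators of the Kernel

Let $I=\{i:\lambda_i>0\}$. For $i\in I$, let $x_i\in H_T^2(\mathcal O_\lambda)$ be the Chern class of the homogeneous line bundle whose restriction to the fixed point $w\lambda$ is $w\varpi_i$. Then
$$H^2_T(\mathcal O_\lambda)=\mathfrak t^*\oplus\bigoplus_{i\in I}\mathbb R x_i .$$
Up to sign, the classes $x_i-\tau\varpi_i$ are those of the translated Schubert divisors.

Let $\mu$ be a point of a chamber, and define
$$S_i=\{\nu\in W\varpi_i:\ (\nu,\mu)>(\varpi_i,s_i\lambda)\}.$$
Since $\mu$ is interior to the polytope,
$$(\lambda-\tau\mu,\varpi_l)>0\qquad\text{for all }\tau\in W\text{ and all }l.\tag{5}$$
In particular $S_i$ is empty for $i\notin I$, because then $s_i\lambda=\lambda$.

**Theorem 3.1.** *The kernel of $\kappa$ in degree two is spanned by the classes $x_i-\nu$ with $\nu\in S_i$.*

*Proof.* Let $\nu\in S_i$, and suppose that $x_i-\nu$ is nonzero at $w\lambda$. Then $w^{-1}\nu\ne\varpi_i$, so (4) gives
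$$(w\lambda,\nu)=(\lambda,w^{-1}\nu)\le(\varpi_i,s_i\lambda)<(\mu,\nu).$$
Thus $x_i-\nu\in K_\nu$.

Conversely, let $\eta\in K_\xi$ have degree two. Write $\xi=\tau\xi'$ with $\xi'=\sum t_l\varpi_l$ and all $t_l\ge0$. By (5) we have $(\tau\lambda-\mu,\xi)>0$, so $\eta$ vanishes at $\tau\lambda$. Therefore
$$\eta=\sum_{i\in I}b_i(x_i-\tau\varpi_i)$$
for some real numbers $b_i$.

The restriction of $\eta$ to $\tau s_i\lambda$ is $-b_i\tau\alpha_i$. If $b_i\ne0$, we must therefore have
$$\sum_l t_l\,(s_i\lambda-\tau^{-1}\mu,\varpi_l)<0 .$$
For $l\ne i$, the inner product in this sum equals $(\lambda-\tau^{-1}\mu,\varpi_l)$, which is positive by (5). So the inner product for $l=i$ is negative, which says that $\tau\varpi_i\in S_i$. The theorem now follows from Theorem 1.4. $\square$

## 4. Proof of Theorems 1.1, 1.2 and 1.3

**Proof of Theorem 1.1.** The distribution $P_\Delta$ is a positive multiple of the indicator function of $Q$. Apply (2) with $Y=\Phi^+\setminus\Delta$, and use the $W$-invariance of $f$. At a point $\mu$ in general position we find
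$$(\tau p_0)(\partial)f(\mu)=(-1)^d\,b\,\chi(\tau^{-1}\mu),\tag{6}$$
with $b>0$ independent of $\tau$.

If $f$ has degree less than $d$ on $\mathcal C$, the left side of (6) vanishes for every $\tau$.

Conversely, suppose that $\chi(\tau\mu)=0$ for every $\tau$. The left side of (6) is constant on $\mathcal C$, so each $\tau p_0$ annihilates the polynomial of $\mathcal C$. So does $J$. By Lemma 2.1, all derivatives of order $d$ vanish, and $\mathcal C$ is a lacuna. $\square$

**Proof of Theorem 1.2.** By Lemma 2.2 we have $Z=\mathfrak t^*\cap\ker\kappa$, and part (3) holds.

The classes $x_i$ are linearly independent modulo $\mathfrak t^*$. Theorem 3.1 therefore shows that $Z$ is spanned by the differences $\nu-\nu'$, where $\nu$ and $\nu'$ lie in the same set $S_i$.

Since $\mu$ is dominant, $S_i$ contains, along with any $\nu$, every element of $W\varpi_i$ that lies in $\nu+Q$. In particular it contains every descending chain from $\varpi_i$ to $\nu$. Hence the differences within $S_i$ span the same space as the simple roots that occur in $\varpi_i-\nu$ for some $\nu\in S_i$. By Lemma 3.1,
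$$Z=\operatorname{span}\{\alpha_j:\ \nu_{ij}\in S_i\text{ for some }i\}.\tag{7}$$

Suppose that $\nu_{ij}\in S_i$. Let $i=i_1,\dots,i_p=j$ be the path, and abbreviate $\nu_q=\nu_{i\,i_q}$. All the $\nu_q$ lie in $S_i$. Put $\gamma=\lambda-\mu$. By (4) and the definition of $S_i$,
$$(\nu_q,\gamma)<0\qquad\text{for }q=1,\dots,p.\tag{8}$$
On the other hand, (5) shows that all the numbers $y_l=(\varpi_l,\gamma)$ are positive.

If the bonds between $i_1,\dots,i_q$ are single, then $\nu_q=\varpi_i-\alpha_{i_1}-\dots-\alpha_{i_q}$. In terms of fundamental weights this reads
$$\nu_q=-\varpi_{i_q}+\sum_l a_l\varpi_l.\tag{9}$$
Here $l$ runs over the nodes that are adjacent to $\{i_1,\dots,i_q\}$ but not in it, and each $a_l\ge1$.

We claim that the path has no multiple bond. Suppose that the first one joins $g=i_q$ to $h=i_{q+1}$. Put $A=|\langle\alpha_g,\alpha_h^\vee\rangle|$ and $B=|\langle\alpha_h,\alpha_g^\vee\rangle|$, so that $AB\ge2$. By (9) and the equation $\nu_{q+1}=\nu_q-A\alpha_h$,
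$$\nu_q=-\varpi_g+A\varpi_h+\cdots,\qquad \nu_{q+1}=(AB-1)\varpi_g-A\varpi_h+\cdots,$$
where the omitted terms are nonnegative combinations of fundamental weights. So $\nu_q+\nu_{q+1}$ is dominant, and $(\nu_q+\nu_{q+1},\gamma)\ge0$. This contradicts (8).

Thus only strings contribute to (7). The roots along a string have equal length. For a string, the condition $\nu_{ij}\in S_i$ reads
$$(\varpi_i,\mu)-\sum_q(\alpha_{i_q},\mu)>(\varpi_i,\lambda)-\lambda_i(\varpi_i,\alpha_i).$$
Dividing by $(\varpi_i,\alpha_i)=(\alpha_i,\alpha_i)/2$, we obtain exactly the condition that the string be admissible. This proves part (1).

For part (2), take a connected component of $C$, and choose a node $j$ in it for which $y_j$ is least. Choose an admissible string ending at $j$. It is contained in the component. By (8) and (9), every node $l$ that is adjacent to the string but not on it satisfies $y_l<y_j$. Such a node cannot belong to the component. Hence the component is the string itself. $\square$

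**Proof of Theorem 1.3.** Suppose that $f$ is constant on $\mathcal C$, and let $\mu\in\mathcal C$ be in general position. After applying an element of $W$ we may assume that $\mu$ is dominant.

By Theorem 1.2(1), every node is covered. By Theorem 1.2(2), the whole Dynkin diagram is an admissible string. So $G=SU(n)$, and the string is $1,2,\dots,n-1$ or its reverse. In the first case, admissibility reads
$$(l_1-m_1)+(m_1-m_n)<l_1-l_2,$$
that is, $m_n>l_2$. In the second case it reads $m_1<l_{n-1}$.

Call the two simplices in the theorem $\Sigma$ and $\Sigma'$. Both are $W$-invariant, so we have shown that every point of $\mathcal C$ in general position lies in $\Sigma\cup\Sigma'$.

Now $\Sigma$ is nonempty exactly when $l_2<0$, and $\Sigma'$ exactly when $l_{n-1}>0$. For $n\ge3$ these conditions exclude each other, and for $n=2$ the simplices coincide. By symmetry we may therefore assume that $\mathcal C$ lies in the closure of $\Sigma$. Since $\mathcal C$ is open, $\mathcal C\subset\Sigma$.

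It remains to show that $\Sigma$, when it is nonempty, contains no critical value. A critical point of $\phi$ is a block diagonal matrix. So a critical value satisfies
$$\sum_{a\in E}m_a=\sum_{b\in F}l_b$$
for some proper nonempty subsets $E,F$ of equal size. Passing to complements if necessary, we may assume $1\notin F$. On $\Sigma$ the left side exceeds $|E|\,l_2$, while the right side is at most $|E|\,l_2$. So $\Sigma$ contains no critical value.

Since $\Sigma$ is connected and contains the origin, it lies in a single chamber. Hence $\mathcal C=\Sigma$.

Conversely, suppose that $\Sigma$ is nonempty. We have just seen that it lies in one chamber. At a dominant point of $\Sigma$ in general position every node is covered, so $f$ is constant on that chamber by Theorem 1.2. By the first part of the proof, the chamber equals $\Sigma$. The same argument applies to $\Sigma'$. $\square$

**Proof of Corollary 1.1.** The space $H^2_T(\mathcal O_\lambda)$ has dimension $r+|I|$. By Theorems 3.1 and 1.2, the kernel of $\kappa$ in degree two has dimension
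$$|C|+\#\{i:S_i\ne\emptyset\}.$$
The set $S_i$ is nonempty exactly when it contains $\varpi_i$, that is, when $c_i<\lambda_i$. General position excludes $c_i=\lambda_i$. The formula follows from the surjectivity of $\kappa$. $\square$

We record two consequences for the degree of $f$.

**Corollary 4.1.** *If at least two nodes are not covered, then $f$ has degree at least two on $\mathcal C$.*

*Proof.* The space $\mathfrak t^*/Z$ has dimension at least two. So there is a $\xi\notin Z$ with $\partial_\xi f(\mu)=0$. Then
$$\partial^2_\xi f(\mu)=f(\mu)\,\partial_\xi^2\log f(\mu)<0.\qquad\square$$

**Corollary 4.2.** *Suppose that $\mathcal O_\lambda$ is generic, that $0$ is a regular value, and that $|\Phi^+|-r$ is odd. Then the chamber containing $0$ is a lacuna.*

*Proof.* This chamber and its polynomial are $W$-invariant. So the constants $(\tau p_0)(\partial)f$ are all equal. The longest element of $W$ sends $p_0$ to $(-1)^dp_0=-p_0$. Hence these constants vanish, and Theorem 1.1 applies by (6). $\square$

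## 5. Examples

### 5.1. Generic Orbits of $SU(4)$

Here $d=3$. Consider the chamber containing $0$. If $l_2<0$ or $l_3>0$, then $f$ is constant there by Theorem 1.3.

Suppose instead that $l_1>l_2>0>l_3>l_4$ and $l_2+l_3>0$. The orderings of the eigenvalues whose proper partial sums are all positive are
$$1234,\quad 1243,\quad 2134,\quad 2143,\quad 1324,\quad 2314 .$$
Their signs are $+,-,-,+,-,+$. Thus $\chi$ vanishes near $0$, and the chamber is a lacuna.

Near $\mu=0$ we have $c_i>\lambda_i$ for each $i$, so no node is covered. By Corollary 4.1, the degree of $f$ is exactly two. Corollary 1.1 gives $b_2=6$, in agreement with the Poincaré polynomial computed in [Go].

### 5.2. The Groups $Sp(2)$ and $G_2$

The diagram has no single bond, so each string consists of one node. Let $i$ and $l$ be the two nodes. Since $\lambda_i-\mu_i=2c_i+\langle\alpha_l,\alpha_i^\vee\rangle c_l$, the node $i$ is covered exactly when
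$$c_i>|\langle\alpha_l,\alpha_i^\vee\rangle|\,c_l .$$
These inequalities define two disjoint wedges with vertex at $\lambda$. On the dominant part of each wedge, $f$ depends only on $c_l$. At every other dominant point in general position, the Hessian of $\log f$ is negative definite.

### 5.3. The Grassmannian $Gr(2,n)$

Let $n\ge4$. After translating and scaling, take eigenvalues $(1,1,0,\dots,0)$ and a diagonal $m_1\ge\dots\ge m_n$ with sum $2$. The weight variety is the space of spatial polygons with side lengths $m_a$.

Admissible strings must start at node $2$. The string $2,3,\dots,p$ is admissible when $m_1+m_{p+1}>1$, and the string $2,1$ is admissible when $m_2+m_3>1$. By Theorem 1.2, on a given chamber there are three possibilities.

- If $m_2+m_3>1$, the volume depends on $m_1,m_2,m_3$ only through their sum.
- If $m_2+m_3<1<m_1+m_3$, let $p$ be largest with $m_1+m_{p+1}>1$. The volume depends on $m_2,\dots,m_{p+1}$ only through their sum.
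- If $m_1+m_3<1$, the Hessian of the logarithm of the volume is negative definite.

In the first two cases there are no further flat directions.
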